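\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\lam}{\lambda}
\newcommand{\ula}{{\underline\lambda}}
\newcommand{\ua}{{\underline a}}
\newcommand{\ub}{{\underline b}}
\newcommand{\Bula}{B_{[\,\ula\,]}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ssum}{\sideset{}{^*}\sum}

\begin{document}

\title[Normalization in Banach scale Lie algebras]{A short proof of normalization in Banach scale Lie algebras}
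\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Paul and Sauzin on normal forms in Banach scale Lie algebras, for the same mould expansions and under the same hypotheses. Jensen's inequality shows that a single moment of the small divisors controls all the terms of order at most $N$. The remainder is then estimated by one geometric series. No theory of alternal moulds is needed. The resulting bound is sharper than the original one, and its constants are given in closed form.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Many questions of perturbation theory, in classical as well as in quantum mechanics, come down to the same problem in a Lie algebra. An element $X_0$ is well understood, a perturbation $B$ is added to it, and one looks for $Y$ and $Z$ with
\[
e^{\ad_Y}(X_0+B)=X_0+Z,\qquad [X_0,Z]=0.
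\]
The series giving $Y$ and $Z$ usually diverge, so one stops at some order $N$ and estimates the error. Paul and Sauzin \cite{PS} did this in an abstract setting which covers both mechanics, using \'Ecalle's mould calculus \cite{Ec}. The purpose of this article is to simplify the proof of their general theorem.

Let us first recall the expansions in question. Suppose that $B=\sum_{\lam\in\Lambda}B_\lam$, where $\Lambda$ is a set of scalars and $[X_0,B_\lam]=\lam B_\lam$. For a nonempty word $\ula=\lam_1\cdots\lam_r$ on the alphabet $\Lambda$, put
\begin{gather*}
r(\ula)=r,\qquad \Sigma(\ula)=\lam_1+\dots+\lam_r,\\
\Bula=[B_{\lam_r},[\ldots[B_{\lam_2},B_{\lam_1}]\ldots]].
\end{gather*}
A \emph{mould} $M^\bullet$ is a scalar function $\ula\mapsto M^\ula$ of words. Define three moulds by $S^\varnothing=1$, $F^\varnothing=H^\varnothing=0$ and, for $\ula$ of length $r\ge1$,
\begin{align}
\Sigma(\ula)S^\ula+F^\ula&=S^{\lam_2\cdots\lam_r}-\ssum_{\ula=\ua\,\ub}S^\ua F^\ub,
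& F^\ula&=0\ \text{ if }\Sigma(\ula)\ne0,\label{recF}\\
rS^\ula-H^\ula&=\ssum_{\ula=\ua\,\ub}S^\ua H^\ub,
& H^\ula&=0\ \text{ if }\Sigma(\ula)=0.\label{recH}
\end{align}
The star restricts a sum to factorizations into nonempty words. These equations determine $S^\ula$, $F^\ula$, $H^\ula$ by induction on $r$. Finally, let $G^\varnothing=0$ and
\begin{equation}\label{recG}
G^\ula=\sum_{k=1}^{r}\frac{(-1)^{k-1}}k\ssum_{\ula=\ua^1\cdots\ua^k}S^{\ua^1}\cdots S^{\ua^k}.
\end{equation}
Equation \eqref{recF} is the mould equation of \cite{PS}, and \eqref{recH} is the condition that the gauge $A^\bullet$ be zero ($H^\bullet$ is called $N^\bullet$ there). This solution goes back to \'Ecalle and Vallet \cite{EV}. The generator and the normal form of order $N$ are $Y_N=y_1+\dots+y_N$ and $Z_N=z_1+\dots+z_N$, where
\begin{equation}\label{yz}
y_r=\frac1r\sum_{r(\ula)=r}G^\ula\Bula,\qquad
z_r=\frac1r\sum_{r(\ula)=r}F^\ula\Bula.
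\end{equation}

The proof in \cite{PS} has an algebraic part and an analytic part. The first is imported from \cite{Dyn}: the moulds $F^\bullet$ and $G^\bullet$ are shown to satisfy shuffle relations (alternality) with the help of dimoulds, and a calculus of alternal moulds carries the mould equation over to the Lie algebra. Novelli, Paul, Sauzin and Thibon \cite{NPST} later solved the mould equation by a Birkhoff decomposition over Laurent series, again using dimoulds. For the analytic part we know of no proof other than the original one. It describes $F^\ula$ and $G^\ula$ as sums of fractions in the partial sums of the letters, and then truncates twice, first the exponential and then the length of the words. This leaves two remainders, the second of which requires a multinomial count in each length from $N+1$ to $N^2$.

Our main observation is that the $N$-th moment $\mu_N$ of the largest inverse divisor of a word controls all the lower ones. Hence $y_1,\dots,y_N$ are bounded by a geometric progression whose ratio is proportional to $\mu_N^{1/N}$. The remainder can then be treated as the tail of a single power series, and neither the two truncations nor the words of length greater than $N$ appear. Of the moulds we only need a crude bound, which is read off the recursion. The algebraic part is replaced by a short induction on Lie polynomials.

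The other ingredients are classical. That induction is the usual order-by-order Lie algorithm, run in a free Lie algebra; see \cite{Me} for normal forms via logarithmic derivatives in graded Lie algebras, and \cite{MS} for the related formalism of word series. Bounding a tail by enlarging an auxiliary parameter is Cauchy's method of majorants. Error bounds based on estimates of universal word coefficients were obtained in averaging theory by Chartier, Murua and Sanz-Serna \cite{CMS1,CMS2}.

Section \ref{scale} recalls the setting. The results are stated in Section \ref{general} and proved in Section \ref{proof}. Appendix \ref{appbr} proves the standard bound on iterated brackets. Appendix \ref{appex}, which the proof does not use, tests the constants on an example. We use no result of \cite{PS} or \cite{Dyn}. The only results quoted are two textbook facts on free Lie algebras, stated in Section~\ref{formal}.

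\section{$X_0$-extended Banach scale Lie algebras}\label{scale}

Following \cite{PS}, an \emph{$X_0$-extended Banach scale Lie algebra} consists of a Lie algebra $\cL$ over $\kk=\R$ or $\C$, an element $X_0\in\cL$, Banach spaces $(\cB_\rho,\norm{\cdot}_\rho)_{\rho>0}$ contained in $\cL$, a constant $\gamma>0$ and a positive function $\chi$. One requires that, for $0<\rho'<\rho''\le\rho$, $X\in\cB_\rho$ and $Y\in\cB_{\rho''}$, the elements $X$, $[X,Y]$ and $[X_0,X]$ lie in $\cB_{\rho'}$, with
\begin{gather}
\norm X_{\rho'}\le\norm X_\rho,\label{ax1}\\
\norm{[X,Y]}_{\rho'}\le\frac{\gamma\,\norm X_\rho\norm Y_{\rho''}}{e^2(\rho-\rho')(\rho''-\rho')},\label{ax2}\\
\norm{[X_0,X]}_{\rho'}\le\frac{\norm X_\rho}{\chi(\rho-\rho')}.\label{ax3}
\end{gather}
The exponential is defined by its series, that is,
\begin{equation}\label{exp}
e^{\ad_Y}(X_0+B)=X_0+\sum_{k\ge0}\frac1{k!}\ad_Y^k\Big(B-\frac{[X_0,Y]}{k+1}\Big),
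\end{equation}
whenever the sum converges in one of the spaces of the scale.

\section{The general result}\label{general}

Throughout, $\cL$ is as in Section \ref{scale}, and we fix an integer $N\ge1$ and two numbers $0<\rho'<\rho$. We are given $\Lambda\subset\kk$ and a series converging absolutely in $\cB_\rho$,
\[
B=\sum_{\lam\in\Lambda}B_\lam,\qquad [X_0,B_\lam]=\lam B_\lam.
\]

\begin{notation}
For $\ula=\lam_1\cdots\lam_r$ and $\sigma\subset\{1,\dots,r\}$, write $\ula_\sigma=\sum_{\ell\in\sigma}\lam_\ell$ and
\[
p(\ula)=\norm{B_{\lam_1}}_\rho\cdots\norm{B_{\lam_r}}_\rho,\qquad
\beta_\tau(\ula)=\sum_{\sigma:\ \ula_\sigma\ne0}\abs{\ula_\sigma}^{-1/\tau}.
\]
Let $m(\ula)$ be the largest of the numbers $\abs{\lam_i+\lam_{i+1}+\dots+\lam_j}^{-1}$, over the nonzero sums of consecutive letters. If there is no such sum, let $m(\ula)=0$; we agree that $0^0=1$. Note that $m(\ua)\le m(\ula)$ for every factor $\ua$ of $\ula$. Finally, put
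\[
\nu=\sum_{\lam\in\Lambda}\norm{B_\lam}_\rho,\qquad
\mu_N=\sum_{r(\ula)=N}p(\ula)\,m(\ula)^N,\qquad
K=\frac{52\,N\gamma}{(\rho-\rho')^2}.
\]
\end{notation}

Here is the theorem of \cite[Section 3]{PS}, with new values for its two constants (see Remark \ref{remconst}).

\begin{theorem}\label{thmPS}
Assume that for each $r\ge1$ there are $\eta_r>0$ and $\tau_r\ge1$ with
\[
\epsilon_r:=\sum_{r(\ula)=r}p(\ula)\,e^{\eta_r\beta_{\tau_r}(\ula)}<\infty,
\]
and set
\[
C_r=\Big(\frac{N\tau_r}{e\eta_r}\Big)^{N\tau_r},\qquad
\epsilon^*=\frac1{K^NC_N},\qquad D=4K^N\max(C_N,C_{N+1}).
\]
\begin{enumerate}[(a)]
\item The series defining $Y_N$ and $Z_N$ converge absolutely in $\cB_{\rho'}$.
\item If $\epsilon_1+\dots+\epsilon_N<\epsilon^*$, then
\begin{equation}\label{conj}
e^{\ad_{Y_N}}(X_0+B)=X_0+Z_N+\cE_N,\qquad [X_0,Z_N]=0,
\end{equation}
with
\[
\norm{\cE_N}_{\rho'}\le D\big((\epsilon_1+\dots+\epsilon_N)^{N+1}+\epsilon_{N+1}+\dots+\epsilon_{N^2}\big).
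\]
\end{enumerate}
\end{theorem}

It is easier to prove the following stronger statement.

\begin{theorem}\label{thmmom}
Assume only that $\mu_N<\infty$.
\begin{enumerate}[(a)]
\item The series defining $Y_N$ and $Z_N$ converge absolutely in $\cB_{\rho'}$.
\item If $K^N\mu_N\le1$, then \eqref{conj} holds with
\[
\norm{\cE_N}_{\rho'}\le4\,\nu\,K^N\mu_N.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{remconst}
In Theorem \ref{thmPS} we shall in fact obtain
\[
\norm{\cE_N}_{\rho'}\le D\min(\epsilon_1\epsilon_N,\epsilon_{N+1})
\quad\text{as soon as }\epsilon_N\le\epsilon^*.
\]
Unlike the constant $D$ of \cite{PS}, ours involves neither $\chi$ nor $\norm B_\rho$. Some change of the constants is unavoidable: Appendix \ref{appex} shows that the expressions displayed at the end of \cite[Section 4.3]{PS} are not valid for all values of the parameters.
\end{remark}

\section{Proof of Theorems \ref{thmPS} and \ref{thmmom}}\label{proof}

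We prove Theorem \ref{thmmom} first. If $\mu_N=0$, then $B_\lam=0$ for all $\lam\ne0$, so $Y_N=0$, $Z_N=B$ and $\cE_N=0$. We may therefore assume $0<\mu_N<\infty$. Set
\[
h=\frac{\rho-\rho'}2,\qquad \rho''=\rho-h,\qquad \kappa=\frac\gamma{h^2},\qquad
q=\mu_N^{1/N},\qquad u=Kq,
\]
and observe that $K=13N\kappa$.

\subsection{Size of the moulds}

\begin{lemma}\label{lemmould}
If $\ula$ has length $r\ge1$ and $m=m(\ula)$, then
\[
\abs{G^\ula}\le13^{r-1}m^r,\qquad
\abs{F^\ula},\ \abs{\Sigma(\ula)G^\ula}\le13^{r-1}m^{r-1}.
\]
\end{lemma}

\begin{proof}
Let $c_1=1$ and $c_r=3\sum_{0<i<r}c_ic_{r-i}$ for $r\ge2$. Then $c_r$ is $3^{r-1}$ times the Catalan number $\frac1r\binom{2r-2}{r-1}$, so $c_r\le12^{r-1}$. We claim that
\[
\abs{F^\ula},\ \abs{\Sigma(\ula)S^\ula}\le c_rm^{r-1},\qquad
\abs{S^\ula},\ \tfrac1r\abs{H^\ula}\le c_rm^r.
\]
This holds for $r=1$, since $(F^\lam,S^\lam,H^\lam)$ is $(1,0,0)$ if $\lam=0$ and $(0,\frac1\lam,\frac1\lam)$ otherwise. For $r\ge2$, the induction hypothesis and $c_{r-1}\le c_r/3$ bound the right-hand side of \eqref{recF} by $\frac23c_rm^{r-1}$, and that of \eqref{recH} by $\frac r3c_rm^r$. If $\Sigma(\ula)=0$, the left-hand sides are $F^\ula$ and $rS^\ula$, and the claim follows. Otherwise $\abs{\Sigma(\ula)}^{-1}\le m$, so \eqref{recF} gives $\abs{S^\ula}\le\frac23c_rm^r$, and then \eqref{recH} gives $\abs{H^\ula}\le rc_rm^r$.

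By the claim, each product $S^{\ua^1}\cdots S^{\ua^k}$ in \eqref{recG} has modulus at most $12^{r-k}m^r$. After multiplication by $\Sigma(\ula)=\Sigma(\ua^1)+\dots+\Sigma(\ua^k)$, it has modulus at most $k\,12^{r-k}m^{r-1}$. We conclude with $\sum_k\binom{r-1}{k-1}12^{r-k}=13^{r-1}$.
\end{proof}

\subsection{The moment estimate}

\begin{lemma}\label{lemgeom}
For $1\le r\le N$, the series \eqref{yz} converge absolutely in every $\cB_s$ with $0<s<\rho$. Moreover $[X_0,z_r]=0$ and
\[
\norm{y_r}_{\rho''}\le q\,(u/2)^{r-1},\qquad
\norm{z_r}_{\rho''},\ \norm{[X_0,y_r]}_{\rho''}\le\nu\,(u/2)^{r-1}.
\]
\end{lemma}

\begin{proof}
Draw letters $\lam_1,\dots,\lam_N$ independently, giving $\lam$ the probability $\norm{B_\lam}_\rho/\nu$. For $0\le j\le r$, the monotonicity of $m$ and Jensen's inequality give
\begin{equation}\label{jensen}
\begin{split}
\sum_{r(\ula)=r}p(\ula)\,m(\ula)^j
&=\nu^r\,\mathbb E\big[m(\lam_1\cdots\lam_r)^j\big]\\
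&\le\nu^r\Big(\mathbb E\big[m(\lam_1\cdots\lam_N)^N\big]\Big)^{j/N}=\nu^{r-j}q^j.
\end{split}
\end{equation}
By the arithmetic-geometric mean inequality, $(r-1)!\le(r/2)^{r-1}$. Lemma \ref{lembr} therefore gives
\[
\norm{\Bula}_{\rho''}\le(N\kappa/2)^{r-1}p(\ula).
\]
Multiply this by the bounds of Lemma \ref{lemmould} and sum, using \eqref{jensen} with $j=r$ or $j=r-1$. We obtain absolute convergence in $\cB_{\rho''}$, and the three stated bounds, for $y_r$, $z_r$ and $\frac1r\sum\Sigma(\ula)G^\ula\Bula$. The same argument applies with any smaller $h$, so the convergence holds in every $\cB_s$ with $s<\rho$.

Finally, $[X_0,\Bula]=\Sigma(\ula)\Bula$ by the Jacobi identity, and \eqref{ax3} lets us apply $\ad_{X_0}$ term by term. So the third series is $[X_0,y_r]$, and $[X_0,z_r]=0$ because $\Sigma(\ula)F^\ula=0$.
\end{proof}

This proves part (a) of Theorem \ref{thmmom} and the relation $[X_0,Z_N]=0$.

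\subsection{The formal identity}\label{formal}

Let $Y(t)=\sum_{r=1}^Nt^ry_r$. Guided by \eqref{exp}, define elements $f_n\in\cB_{\rho'}$ by the identity of formal power series
\begin{equation}\label{deff}
\sum_{n\ge1}t^nf_n=\sum_{k\ge0}\frac1{k!}\ad_{Y(t)}^k\Big(tB-\frac{[X_0,Y(t)]}{k+1}\Big).
\end{equation}

To identify the first $N$ of them, we introduce noncommuting variables $x_\lam$. Let $\fg=\bigoplus_{r\ge1}\fg_r$ be the Lie algebra they generate under the commutator, graded by degree. We use two standard facts \cite[Chapters 0 and 1]{Re}. First, $\fg$ is the free Lie algebra on the $x_\lam$. Second (Dynkin--Specht--Wever), if $P=\sum P^\ula x_{\lam_r}\cdots x_{\lam_1}$ belongs to $\fg_r$, then
\begin{equation}\label{dsw}
P=\frac1r\sum P^\ula\,[x_{\lam_r},[\ldots[x_{\lam_2},x_{\lam_1}]\ldots]].
\end{equation}

\begin{lemma}\label{lemformal}
One has $f_n=z_n$ for $1\le n\le N$.
\end{lemma}

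\begin{proof}
It suffices to treat a finite alphabet. Indeed, restricting to a finite $\Lambda'\subset\Lambda$ does not change the values of the moulds. As $\Lambda'$ exhausts $\Lambda$, the corresponding elements $B$, $y_r$, $z_r$ converge to the original ones in every $\cB_s$ with $s<\rho$, by Lemma \ref{lemgeom}. So does $f_n$, by \eqref{ax2} and \eqref{ax3}, since it is a fixed finite combination of brackets of $X_0$, $B$ and the $y_r$.

Let then $\Lambda$ be finite. To a mould $M^\bullet$ attach the formal series $M=\sum M^\ula x_{\lam_r}\cdots x_{\lam_1}$ (note the order), and write $M_r$ for its part of degree $r$. Let $I=\sum x_\lam$, and let $\nabla$ and $\nabla_1$ be the derivations with $\nabla x_\lam=\lam x_\lam$ and $\nabla_1x_\lam=x_\lam$. Equations \eqref{recF}--\eqref{recG} read
\[
\nabla S+FS=SI,\qquad \nabla_1S=HS,\qquad S=e^G.
\]
For $\partial=\nabla$ or $\nabla_1$ one has $(\partial e^G)e^{-G}=\int_0^1e^{s\ad_G}(\partial G)\,ds$. Hence
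\begin{equation}\label{FH}
F=\sum_{k\ge0}\frac1{k!}\ad_G^k\Big(I-\frac{\nabla G}{k+1}\Big),\qquad
H=\sum_{k\ge0}\frac{\ad_G^k(\nabla_1G)}{(k+1)!}.
\end{equation}

We show by induction that $F_r,G_r\in\fg_r$. The space $\fg_r$ is spanned by iterated brackets of the $x_\lam$, which are eigenvectors of $\nabla$. It is therefore stable under $\nabla$ and under the projections onto the eigenspaces of $\nabla$. If $G_j\in\fg_j$ for all $j<r$, then \eqref{FH} shows that
\[
F_r+\nabla G_r\in\fg_r,\qquad H_r-rG_r\in\fg_r.
\]
Projecting these two elements onto $\ker\nabla$ gives $F_r$ and $-r$ times the component of $G_r$ in $\ker\nabla$. Projecting the first onto $\ker(\nabla-\xi)$, with $\xi\ne0$, gives $\xi$ times the component of $G_r$ in that space. So $F_r$ and all the components of $G_r$ lie in $\fg_r$.

Let $\varphi\colon\fg\to\cL$ be the Lie morphism with $\varphi(x_\lam)=B_\lam$. It satisfies $\varphi(I)=B$ and $\varphi\circ\nabla=\ad_{X_0}\circ\,\varphi$. By \eqref{dsw}, $\varphi(G_r)=y_r$ and $\varphi(F_r)=z_r$. Applying $\varphi$ to the part of degree $n\le N$ of the first identity in \eqref{FH} gives $z_n=f_n$.
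\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thmmom}(b)]
The hypothesis means that $u\le1$. Put $R=1/u\ge1$. By Lemma \ref{lemgeom},
\[
\theta:=\kappa\sum_{r=1}^NR^r\norm{y_r}_{\rho''}\le\frac{2\kappa q}u=\frac2{13N}\le\frac14,
\qquad
\sum_{r=1}^NR^r\norm{[X_0,y_r]}_{\rho''}\le2\nu R.
\]
Expand the right-hand side of \eqref{deff} by multilinearity, and bound each term by Lemma \ref{lembr}, passing from $\rho''$ to $\rho''-h=\rho'$. This gives
\begin{equation}\label{major}
\sum_{n\ge1}R^n\norm{f_n}_{\rho'}
\le\sum_{k\ge0}\theta^k\Big(\nu R+\sum_{r=1}^NR^r\norm{[X_0,y_r]}_{\rho''}\Big)\le4\nu R.
\end{equation}
Since $R\ge1$, the fully expanded series converges absolutely in $\cB_{\rho'}$ at $t=1$, and we may group its terms by $k$ or by $n$. Thus \eqref{exp} converges for $Y=Y_N$, and
\[
e^{\ad_{Y_N}}(X_0+B)=X_0+\sum_{n\ge1}f_n.
\]
By Lemma \ref{lemformal}, this is \eqref{conj} with $\cE_N=\sum_{n>N}f_n$. By \eqref{major},
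\[
\norm{\cE_N}_{\rho'}\le R^{-N-1}\cdot4\nu R=4\nu u^N=4\nu K^N\mu_N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPS}]
We have $m(\ula)\le\beta_\tau(\ula)^\tau$ by definition, and
\begin{equation}\label{elem}
x^a\le\Big(\frac a{e\eta}\Big)^ae^{\eta x}\qquad(x\ge0,\ a>0,\ \eta>0).
\end{equation}
Hence $m(\ula)^N\le C_r\,e^{\eta_r\beta_{\tau_r}(\ula)}$. Multiply by $p(\ula)$ and sum over the words of length $r=N$, then over those of length $r=N+1$. Since appending a letter does not decrease $m$, we get
\[
\mu_N\le C_N\epsilon_N,\qquad
\nu\mu_N\le\sum_{r(\ula)=N+1}p(\ula)\,m(\ula)^N\le C_{N+1}\epsilon_{N+1}.
\]
So $\mu_N$ is finite, and $\epsilon_N\le\epsilon^*$ implies $K^N\mu_N\le1$. As $\nu\le\epsilon_1$, Theorem \ref{thmmom} gives (a), \eqref{conj} and
\[
\norm{\cE_N}_{\rho'}\le4K^N\min\big(C_N\,\epsilon_1\epsilon_N,\ C_{N+1}\,\epsilon_{N+1}\big).
\]
The first of these two bounds gives (b) for $N=1$, and the second gives it for $N\ge2$.
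\end{proof}

\begin{remark}
The more precise form of the result in \cite[Section 4.3]{PS} replaces the threshold $\epsilon^*$ by the condition that a majorant of $\kappa\sum_{r\le N}\norm{y_r}_{\rho''}$ be at most $\frac12$. Theorem \ref{thmmom}(b) holds under this condition too, with $6$ in place of $4$. Only the case $u>1$ is new. There we take $R=1$, so that $\theta\le\frac12$, and the first inequality in \eqref{major} gives $\norm{\cE_N}_{\rho'}\le2(\nu+2\nu u^{N-1})\le6\nu u^N$.
\end{remark}

\begin{remark}
The constants are good enough to optimize $N$ in the Diophantine situation of the applications in \cite{PS}. Suppose that $B=\sum_{k\in\Z^d}B_{(k)}$ with $[X_0,B_{(k)}]=i(k\cdot\omega)B_{(k)}$, and that $\abs{k\cdot\omega}\ge\alpha\abs k^{-\tau}$ whenever $k\cdot\omega\ne0$. Let $s>0$ and $\varepsilon=\sum_k\norm{B_{(k)}}_\rho\,e^{s\abs k}$. For the word with letters $i\,k_j\cdot\omega$ one has $m\le\alpha^{-1}(\abs{k_1}+\dots+\abs{k_N})^\tau$, so \eqref{elem} gives
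\[
K^N\mu_N\le(cN^{\tau+1}\varepsilon)^N,\qquad
c=\frac{52\gamma}{\alpha(\rho-\rho')^2}\Big(\frac\tau{es}\Big)^\tau.
\]
If $0<ec\varepsilon\le1$, the choice $N=\lfloor(ec\varepsilon)^{-1/(\tau+1)}\rfloor$ yields $\norm{\cE_N}_{\rho'}\le4\varepsilon e^{-N}$. This is an exponentially small remainder of the kind familiar from Nekhoroshev theory and averaging \cite{Po,CMS1}.
\end{remark}

\appendix

\section{Estimating iterated brackets}\label{appbr}

The following bound, and its proof by equal losses of width, are standard; compare \cite[Appendix B]{PS} and the references given there.

\begin{lemma}\label{lembr}
If $0<h<s$, $k\ge0$ and $U_1,\dots,U_k,V\in\cB_s$, then
\[
\norm{\ad_{U_k}\cdots\ad_{U_1}V}_{s-h}\le k!\,\Big(\frac\gamma{h^2}\Big)^k\norm{U_1}_s\cdots\norm{U_k}_s\norm V_s.
\]
\end{lemma}

\begin{proof}
For $k=0$ this is \eqref{ax1}. For $k\ge1$, apply \eqref{ax2} to the $j$-th bracket, passing from the index $s-(j-1)h/k$ to $s-jh/k$. This costs a factor $\gamma k^2\norm{U_j}_s/(e^2jh^2)$. The product of these factors is $(\gamma/h^2)^k\frac{(k/e)^{2k}}{k!}\prod_j\norm{U_j}_s$, and $(k/e)^k\le k!$.
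\end{proof}

\section{A two-dimensional example}\label{appex}

Let $\cL$ have a basis $U,V$ with $[U,V]=V$, and let $\cB_s=\cL$ with the norm $\norm{aU+bV}_s=e^s(\abs a+\abs b)$. For $\omega,\varepsilon>0$ take
\[
X_0=\omega U,\qquad\Lambda=\{0,\omega\},\qquad B_0=\varepsilon U,\qquad B_\omega=\varepsilon V.
\]
Since $ex\le e^x$, the axioms hold with $\gamma=1$ and $\chi\equiv1/\omega$.

Here $z_1=\varepsilon U$ and $z_r=0$ for $r\ge2$. Also $Y(t)=y(t)V$ for a polynomial $y$ of degree at most $N$, because $G^0=0$ and all brackets are multiples of $V$. The series \eqref{deff} reduces to
\[
t\varepsilon U+\big(t\varepsilon-(\omega+t\varepsilon)y(t)\big)V.
\]
By Lemma \ref{lemformal}, the coefficient of $V$ is a constant times $t^{N+1}$. Evaluating it at $t=-\omega/\varepsilon$ determines the constant, and we find
\[
\cE_N=\varepsilon\,(-\varepsilon/\omega)^N\,V.
\]
On the other hand, $\nu\mu_N=2(2^N-1)e^{(N+1)\rho}\varepsilon^{N+1}\omega^{-N}$. The bound of Theorem \ref{thmmom} thus has the exact order in both $\varepsilon$ and $\omega$.

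Now fix $\varepsilon$ and take $\tau_r=1$, $\eta_r=\omega$, so that the $\epsilon_r$ do not depend on $\omega$. As $\omega\to\infty$, the expressions at the end of \cite[Section 4.3]{PS} give $\epsilon^*\to\infty$ and $D=O(\omega^{-N^2})$, whereas $\cE_N$ is of order $\omega^{-N}$. For $N\ge2$ those expressions must therefore be replaced. The constant $D$ of Theorem \ref{thmPS} is of order $\omega^{-N}$.

\end{document}
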